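# Subdiffusion of Dephased Nonlinear Lattice Waves in Random Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinearity couples the localized modes of a disordered lattice, and the loss of their phase coherence is expected to cause subdiffusion with universal exponents. These exponents have been obtained from simulations and from closures that lead to a nonlinear diffusion equation. We prove them for the disordered nonlinear Schrödinger chain with completely dephased normal modes, at every disorder strength and every even nonlinearity power $\sigma$. The initial state is a localized packet on a random background whose norm tends to zero with the length of the chain. Its radius and participation number are $t^{1/(2+\sigma)+o(1)}$ at typical times, throughout the polynomial range of times before the chain is filled. No closure or local equilibrium is assumed. On localized lattices of dimension $D$ and side $N$ we prove equipartition by the time $N^{2+\sigma D+o(1)}$.

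## 1 Introduction

This paper concerns the rate at which a wave packet spreads once its Anderson modes have lost phase coherence.

The prediction, reviewed by Flach [1], is that the second moment grows as $t^{2/(2+\sigma D)}$ in the regime of strong chaos and as $t^{1/(1+\sigma D)}$ in that of weak chaos. The first law is also observed in simulations with imposed dephasing [1,2]. Its derivation has two steps. The oscillating factors in the mode equations are replaced by noise, and the resulting many-body process is replaced by a nonlinear diffusion equation. We take the first step as the definition of the dynamics and dispense with the second. Three questions arise.

- I. The noise conserves the norm and vanishes with the amplitudes. Does it dilute the packet at the predicted rate, whatever bottlenecks the disorder creates?
- II. Can a dense piece of the packet travel without dissolving, and so outrun the predicted front?
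- III. What remains true in higher dimensions?

Basko [3] and Nazarenko, Soffer and Tran [4] derived the nonlinear diffusion equation from kinetic theory, at a formal level. Rigorous work on the Hamiltonian dynamics bounds spreading only from above. Localization persists for very long times at weak coupling [5,6]. For chains with quartic coupling, De Roeck, Giacomin, Hannani and Huveneers [7] proved that the maximum decays more slowly than any power, and they identified question II as the obstacle to bounding the second moment. Power laws are therefore not expected to last without dephasing, and **we make no claim about the Hamiltonian dynamics**.

Related degenerate exchange processes have been studied through weak coupling limits [8], spectral gaps [9] and hydrodynamic limits [10]. We know of no earlier proof of matching bounds on the spreading exponent for the dephased lattice.

We borrow the use of entropy production from Guo, Papanicolaou and Varadhan [11]. The idea of carrying a large energy along a path comes from moving particle lemmas such as Sasada's [9]. The main new ingredient is a functional that charges a moving packet for emptying the sites behind it. It is a microscopic counterpart of the fact that solutions of the porous medium equation cannot drain quickly [12].

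Sections 2 and 3 introduce the model and its modes. Section 4 defines the noise, states the main theorem and prepares two tools. Section 5 contains the proof, Section 6 treats generalizations, and Section 7 discusses what is left open.

## 2 Lattice wave equations

On the box $\{-N,\dots,N\}^D$, with $\Omega$ sites and zero boundary conditions, consider

$$i\dot\psi_l=\epsilon_l\psi_l+\beta|\psi_l|^\sigma\psi_l-\sum_{|m-l|=1}\psi_m .\tag{1}$$

The $\epsilon_l$ are independent and uniform on $[-W/2,W/2]$. We take $\sigma=2p-2$ with an integer $p\ge2$, so the cubic equation is $p=2$.

Let $A_{\nu,l}$ be the real orthonormal modes of the linear part $H$. The center $x_\nu$ is a site where $|A_{\nu,l}|$ is maximal. Write $\psi_l=\sum_\nu A_{\nu,l}\sqrt{n_\nu}\,e^{i\theta_\nu}$ and expand

$$\frac1p\sum_l|\psi_l|^{2p}=\sum_k h_k(n)\,e^{ik\cdot\theta}.$$

The coefficient $h_k$ is the sum of

$$\frac1p\,I_{\nu_1\dots\nu_{2p}}\prod_j\sqrt{n_{\nu_j}},\qquad I_{\nu_1\dots\nu_{2p}}=\sum_l\prod_jA_{\nu_j,l},$$

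over all tuples with $e_{\nu_1}+\dots+e_{\nu_p}-e_{\nu_{p+1}}-\dots-e_{\nu_{2p}}=k$. Thus $\sum_\nu k_\nu=0$, and $a_k=h_k^2=a_{-k}$ is a polynomial in $n$ divisible by $\prod_\nu n_\nu^{|k_\nu|}$.

Throughout, $N$ is large, $\Lambda=\ln N$ and $\langle r\rangle=1+|r|$. Constants $c,C$ do not depend on $N$. *Negligible* means smaller than every power of $1/N$.

## 3 Anderson localization

Let $\varrho(x,y)=\sum_\nu|A_{\nu,x}A_{\nu,y}|\le1$. We use one published estimate: uniformly in $N$, the disorder average satisfies

$$\overline{\varrho(x,y)}\le Ce^{-c|x-y|}.\tag{2}$$

It holds for $D=1$ at every $W>0$ [13], and in every dimension for large $W$ [14]. It implies that

$$Q_x=\sum_y\langle x-y\rangle^{12p+4}\varrho(x,y)\ \ge 1$$

has uniformly bounded moments of all orders.

**Lemma 1.**

(a) $\sum_\nu|A_{\nu,x}|\le Q_x$, and at most $Q_x$ modes are centered at $x$.

(b) $|A_{\nu,x_\nu}|\ge cQ_{x_\nu}^{-D/2}$ and $|A_{\nu,l}|\le CQ_{x_\nu}^{1+D/2}\langle l-x_\nu\rangle^{-12p-4}$.

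(c) For neighboring sites $x,y$, some mode has modulus at least $c/(Q_x+Q_y)$ at both.

*Proof.* We have $\sum_\nu|A_{\nu,x}|\,\|A_\nu\|_1\le Q_x$. Together with $\|A_\nu\|_1\ge\|A_\nu\|_1\|A_\nu\|_\infty\ge1$, this gives (a).

Next, $A_{\nu,l}^2\le|A_{\nu,x_\nu}A_{\nu,l}|\le\varrho(x_\nu,l)$. So half the weight of the mode lies within distance $2Q_{x_\nu}$ of its center, and (b) follows.

For (c), use $1=|H_{xy}|\le\|H\|\varrho(x,y)$ and, by (a),
$$\varrho(x,y)\le(Q_x+Q_y)\max_\nu\min(|A_{\nu,x}|,|A_{\nu,y}|).\qquad∎$$

By (2), the following holds with probability tending to one.

**(R1)** $\varrho(x,y)\le e^{-c|x-y|}$ whenever $|x-y|\ge\Lambda^2$.

Then all $Q_x\le\Lambda^C$, and modes are negligible beyond distance $\Lambda^2$ from their centers. For $D=1$, orthonormality then shows that

$$\text{an interval of length }\ell\text{ contains at most }C(\ell+\Lambda^2)\text{ centers.}\tag{3}$$

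For $D=1$ and $K\ge2$, call $y\in\{0,\dots,N\}$ *$K$-good* if

$$\sum_{z:\,||z|-y|\le r}Q_z^{4p}\le K(1+r)\quad\text{for all }r\ge0 .$$

Under (R1), every $y$ is $\Lambda^C$-good. Markov's inequality on dyadic values of $r$ shows that $y$ fails to be $K$-good with probability at most $C_m\Lambda K^{-m}$, for every $m$. Apply Markov's inequality once more, on dyadic intervals. For any fixed $c_1,C_1>0$ and $\vartheta=\Lambda^{-C_1}$, we obtain with probability tending to one:

**(R2)** For all $y\ge1$, at most $\vartheta^2y$ sites in $[0,y]$ fail to be $\Lambda^{c_1}$-good.

The constants $c_1,C_1$ will be chosen in Section 5.3. From now on we fix a potential with these properties. The symbols $\mathbb P,\mathbb E$ refer to the noise and the initial state.

## 4 Adding nonlinearity

### 4.1 Effective noise

Resample all phases $\theta_\nu$ uniformly, evolve (1) for a time $\tau$, and repeat. One step changes the mean of a smooth function $f(n)$ by $\frac12\beta^2\tau^2\mathcal Lf+O(\tau^3)$, where

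$$\mathcal Lf=\sum_{k\ne0}\partial_k(a_k\,\partial_kf),\qquad\partial_k=\sum_\nu k_\nu\frac{\partial}{\partial n_\nu}.\tag{4}$$

The same generator results if the oscillating factors in the mode equations are replaced by white noises, one for each pair $\pm k$. This is the effective noise hypothesis of [1], with all overlap integrals retained.

The norm $S=\sum n_\nu$ is conserved, and we work on $\mathcal X=\{n\ge0:1\le S\le2\}$ with Lebesgue measure. The *dephased lattice* is the symmetric diffusion defined by the closure, from smooth functions, of

$$\mathcal E(f)=\int\sum_ka_k(\partial_kf)^2 .$$

Integration by parts along $k$ produces no boundary terms, because $a_k$ vanishes on the faces transverse to $k$. Hence, for smooth $X_k$ and any $\lambda>0$,

$$\int f^2\sum_k\partial_k(a_kX_k)\le\lambda\,\mathcal E(f)+\frac1\lambda\int f^2\sum_ka_kX_k^2 .\tag{5}$$

### 4.2 The spreading law

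Let $D=1$ and $r_\nu=|x_\nu|$. Fix a normalized, finitely supported $\psi^0$, for instance a single site excitation. The initial state is

$$n_\nu(0)=|\langle A_\nu,\psi^0\rangle|^2+\xi_\nu,\qquad \mathbb E\,\xi_\nu=\bar n_\nu=\frac{\eta}{1+r_\nu},\qquad\eta=\Lambda^{-3},\tag{6}$$

with independent exponential variables $\xi_\nu$. By (3), the background has mean norm at most $C/\Lambda$.

We condition on $\sum\xi_\nu\le1$. The excluded event has probability at most $e^{C\Lambda^2-\Lambda^3/2}$, by the exponential moment of $\sum\xi_\nu/2\eta$. Its effect on the entropies and expectations below is negligible.

We measure the packet by three quantities:

- the participation number $P=S^2/\sum n_\nu^2$;
- the smallest radius $R_\alpha$ such that the modes with $r_\nu\le R_\alpha$ carry a fraction $\alpha$ of the norm;
- the second moment of this part, $m_2^\alpha=\sum_{r_\nu\le R_\alpha}r_\nu^2n_\nu$.

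**Theorem 1.** *Let $D=1$, $W>0$, and let $\sigma\ge2$ be even. Fix $\alpha,\gamma\in(0,1)$ and $\epsilon>0$, and put $T=N^{(2+\sigma)\gamma}$. On a set of potentials whose probability tends to one as $N\to\infty$, the following hold.*

*(a) $\sup_{t\le T}\mathbb P\big(R_\alpha(t)>N^{\gamma+\epsilon}\big)\to0$.*

*(b) If $t$ is uniformly distributed on $[0,T]$, then with probability tending to one each of $R_\alpha$, $P$ and $\sqrt{m_2^\alpha}$ lies between $N^{\gamma-\epsilon}$ and $N^{\gamma+\epsilon}$.*

The state (6) does not depend on $\gamma$. So one and the same packet obeys

$$P(t)=t^{\frac1{2+\sigma}+o(1)},\qquad m_2^\alpha(t)=t^{\frac2{2+\sigma}+o(1)}$$

on all these time scales. For the cubic chain the exponents are $1/4$ and $1/2$.

### 4.3 Entropy production

Let $p_t$ be the density of $n(t)$, and let $\Sigma(t)$ be the increase of $-\int p_t\ln p_t$ since time zero.

**Lemma 2.** *If $U$ is bounded and $\int Uf^2\le\lambda\,\mathcal E(f)+\omega\int f^2$ for all smooth $f$, then*
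$$\mathbb E\int_0^tU(n(s))\,ds\le\lambda\Sigma(t)+\omega t.$$

*Proof.* The hypothesis extends to the domain of $\mathcal E$. Take $f=\sqrt{p_s}$ and use the standard inequality $4\int_0^t\mathcal E(\sqrt{p_s})\,ds\le\Sigma(t)$ for symmetric Markov semigroups with bounded initial density [15]. ∎

### 4.4 Carrying a dense mode

For $\nu\ne\mu$ put $s=n_\nu+n_\mu$. Let $E_{\nu\mu}$ be the uniform average over $n_\nu\in[0,s]$, with $s$ and all other norms fixed. Define

$$\mathcal E_l(f)=\sum_{\{\nu,\mu\}}\min(|A_{\nu,l}|,|A_{\mu,l}|)^{4p}\int n_\nu^2n_\mu^2s^{\sigma-2}\Big(\frac{\partial f}{\partial n_\nu}-\frac{\partial f}{\partial n_\mu}\Big)^2 .$$

For $k=2(e_\nu-e_\mu)$, each tuple in $h_k$ contains every mode an even number of times. All contributions are therefore nonnegative at every site. Keeping only tuples made of $\nu$ and $\mu$ gives
$$h_k\ge c\,n_\nu n_\mu s^{p-2}\sum_l\min(|A_{\nu,l}|,|A_{\mu,l}|)^{2p}.$$
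It follows that

$$\sum_l\mathcal E_l\le C\mathcal E.\tag{7}$$

**Lemma 3.** *Let $\pi$ be a self-avoiding lattice path from $x_\nu$ to $x_\mu$, and put*
$$\mathcal C_\pi(f)=\Big(\sum_{l\in\pi}Q_l^{4pD}\Big)\sum_{l\in\pi}\mathcal E_l(f).$$
*Suppose $E_{\nu\mu}g=0$ and $g^2\le u\,s^\sigma$, where $u=E_{\nu\mu}u$. Then for every $\lambda>0$,*

$$\int gf^2\le\lambda\int uf^2+\frac C\lambda\,\mathcal C_\pi(f).$$

*Proof.* With $\bar f=E_{\nu\mu}f$ we have $\int gf^2=\int g(f-\bar f)(f+\bar f)$. By Cauchy–Schwarz it suffices to prove

$$\int s^\sigma(f-\bar f)^2\le C\,\mathcal C_\pi(f).\tag{8}$$

Hardy's inequality on each half of $[0,1]$ gives $\mathrm{Var}\,F\le16\int_0^1z^2(1-z)^2F'(z)^2dz$. Consider a pair $e$ of modes, with total norm $s_e$, whose moduli at a site $l$ are both at least $\rho$. Then

$$\int s_e^\sigma(f-E_ef)^2\le16\rho^{-4p}\mathcal E_l(f).\tag{9}$$

Swapping the two norms leaves $E_ef$ invariant. So (9) also holds, with a factor $4$, for the change of $f$ under the swap.

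Choose a mode for each bond of $\pi$ by Lemma 1(c). Add $\nu$ and $\mu$ at the ends and erase loops. We obtain distinct modes $\nu=\nu_0,\dots,\nu_m=\mu$. Consecutive ones overlap at distinct sites of $\pi$, and their constants $\rho^{-4p}$ sum to at most $C\sum_{l\in\pi}Q_l^{4pD}$.

Carry the value $n_\nu$ to $\nu_{m-1}$ by successive swaps. Call the resulting permutation $\Pi$, and set $f_1=(E_{\nu_{m-1}\mu}f)\circ\Pi$. This function is invariant under $E_{\nu\mu}$. On $\{n_\nu\ge s/3\}$, every pair used has total norm at least $s/3$. Swaps preserve the measure, so (9) and the triangle and Cauchy–Schwarz inequalities give
$$\int_{n_\nu\ge s/3}s^\sigma(f-f_1)^2\le C\,\mathcal C_\pi(f).$$

Carrying $n_\mu$ in the other direction gives an invariant $f_2$ with the same bound on $\{n_\mu\ge s/3\}$. The two regions overlap on a third of each segment $n_\nu\in[0,s]$, and $f_1-f_2$ is constant on that segment. This proves (8). ∎

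## 5 Nonlinear diffusion

We now prove Theorem 1. Heating one site of the background releases at most $C\ln\Lambda$ of entropy. We will show that advancing the packet by one site ahead of schedule requires at least $c\Lambda^{1/3}$. This bounds the total entropy production, and both halves of the theorem follow.

### 5.1 Dense modes next to dilute regions

Fix $0<\delta<\min(\gamma,1-\gamma,\epsilon)/10$ and set

$$b_1=\lceil N^\gamma\rceil,\qquad b_2=\lceil b_1N^\delta\rceil,\qquad R=\lceil b_2N^\delta\rceil .$$

Let $2\le K\le\Lambda^C$, and let $y_1<y_2<\dots$ be the $K$-good sites. For $b\in\{b_1,b_2\}$ and $i>b$, define the *window*
$$W_i=\{\nu:y_{i-b}<r_\nu\le y_i\},$$
with *ends* $y_{i-b}$ and $y_i$. Put

$$\mu_i=N^{-\delta}+\sum_{\nu\in W_i}n_\nu,\qquad\hat n_y=\sum_\nu\omega_\nu n_\nu,\qquad\omega_\nu=\langle r_\nu-y\rangle^{-6}.$$

At a good site $y$, Lemma 1(a) gives $\sum_\nu\omega_\nu^{1/2}\le CK$. In bounds of the form $K^C$, the exponent depends only on $\sigma$. Define

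$$\mathcal H_q^b=\sum_i\ \sum_{y\text{ end of }W_i}\frac{\hat n_y^{\sigma+q}}{(\mu_i+\hat n_y)^q}.$$

**Lemma 4.** *For smooth $f$,*

$$\int\mathcal H_2^bf^2\le K^C\Big(\Lambda\,\mathcal E(f)+b^{-1-\sigma}\!\int f^2\Big),\qquad\int\mathcal H_3^bf^2\le K^C\Big(\mathcal E(f)+b^{-1-\sigma}\!\int f^2\Big).$$

*Proof.* Let $q\in\{2,3\}$. Fix a window $W$, with norm $\mu$, and one of its ends $y$.

*Reduction to one mode.* The function $F(z)=z^{\sigma+q}/(\mu+z)^q$ is increasing. It satisfies $F(\lambda z)\le\lambda^\sigma F(z)$ for $\lambda\le1$, and $F(\lambda z)\le\lambda^{\sigma+q}F(z)$ for $\lambda\ge1$. Since $\hat n_y\le CK\max_\nu\omega_\nu^{1/2}n_\nu$,

$$F(\hat n_y)\le K^C\sum_\nu\omega_\nu\frac{n_\nu^{\sigma+q}}{m^q},\qquad m=m(\nu)=\sum_{\nu'\in W\cup\{\nu\}}n_{\nu'}.\tag{10}$$

*Partners.* Let $J$ be an interval of $\ell\ge CK$ sites adjacent to $y$ or to $-y$. The number of centers in $J$ is at least
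$$\ell-\sum_{l\in J}\sum_{z\notin J}\varrho(l,z)\ge\ell-C\max_JQ\ge\ell/2 .$$
For fixed $\nu$ we can therefore list distinct modes $\nu_j\in W\setminus\{\nu\}$, $j\le b/3$, on the same side of the origin as $x_\nu$, with $|r_{\nu_j}-y|\le CKj$.

*A test function.* Put $s_j=n_\nu+n_{\nu_j}$ and, for a large constant $L$,

$$w_j=(s_j/m)^{q+1}\,\mathbf 1(js_j\le Lm),\qquad g_j=n_\nu^\sigma+n_{\nu_j}^\sigma-\frac{2s_j^\sigma}{\sigma+1}.$$

The weight $w_j$ is invariant under $E_{\nu\nu_j}$ and is at most $(L/j)^{q+1}$. Also $E_{\nu\nu_j}g_j=0$ and $|g_j|\le s_j^\sigma$. Let $\pi_j$ be the interval between the two centers. Lemma 3 gives

$$\int w_j\big(g_j-\tfrac18s_j^\sigma\big)f^2\le Cj^{-q-1}\mathcal C_{\pi_j}(f).\tag{11}$$

We claim that, pointwise,

$$\frac{n_\nu^{\sigma+q}}{m^q}\le\sum_jw_j\big(g_j-\tfrac18s_j^\sigma\big)+Cn_\nu b^{-1-\sigma}.\tag{12}$$

There is $\rho\in(0,1)$ such that $g_j\ge s_j^\sigma/4$ unless $\rho n_\nu<n_{\nu_j}<n_\nu/\rho$. At most $m/(\rho n_\nu)$ partners fall in this range. The negative terms of the sum thus total at least $-C'n_\nu^{\sigma+q}/m^q$, with $C'$ independent of $L$.

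Suppose $Lm/(2n_\nu)\le b/3$. Among the indices $j\le Lm/(2n_\nu)$, at least $(L/2-1-1/\rho)\,m/n_\nu$ have $n_{\nu_j}\le\rho n_\nu$. Each contributes at least $n_\nu^{\sigma+q+1}/(8m^{q+1})$. For large $L$ this proves (12).

Otherwise $n_\nu\le Cm/b$. Then $n_\nu^{\sigma+q}/m^q\le Cn_\nu b^{1-\sigma-q}$, and (12) holds again.

*Summation.* Write $r=|r_\nu-y|$. The sites of $\pi_j$ satisfy $||l|-y|\le r+CKj$. Since $y$ is good, $\sum_{l\in\pi_j}Q_l^{4p}\le K^C\langle r\rangle j$, and at most $K\langle r\rangle$ modes have a given $r$. For fixed $r$ and $j$, each $l$ is used by at most $CK\langle r\rangle j$ ends.

By (7), the right sides of (11), weighted as in (10), sum to at most

$$K^C\mathcal E(f)\sum_r\langle r\rangle^{-3}\sum_{j\le b}j^{1-q}.$$

The last sum is $O(\Lambda)$ for $q=2$ and $O(1)$ for $q=3$. The error terms in (12) sum to at most $K^Cb^{-1-\sigma}$. ∎

### 5.2 The flux through a cut

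Say that $k$ *crosses* $y$ if its support contains a mode with $r_\nu\le y$ and a mode with $r_\nu>y$. Let $\ell_k$ be the number of integers it crosses.

**Lemma 5.** *(a) Suppose $|c_{y,k}|\le c_y$, and $c_{y,k}=0$ unless $y$ is good and $k$ crosses $y$. Then*

$$\sum_ka_k\Big(\sum_yc_{y,k}\Big)^2\le K^C\sum_yc_y^2\,\hat n_y^{\sigma+2}.$$

*(b) Let $y$ be an end of a window $W$ with norm $\mu$, and put $\kappa=\partial_k\mu$. For sums over any set of $k$ that cross $y$,*

$$\sum_k|\kappa|a_k\le K^C\hat n_y^{\sigma+1}\mu,\qquad\sum_k\Big(\kappa\,\partial_ka_k-\frac{\kappa^2a_k}{\mu}\Big)\ge-K^C\hat n_y^\sigma\mu .$$

*Proof.* Take a tuple that contributes to a $k$ crossing $y$, and let $d=\max_j\langle r_{\nu_j}-y\rangle$. Two of its centers are at least $d-1$ apart, and all its centers have $Q\le Kd$. Lemma 1(b) gives $|I|\le CK^3d^{-12p-1}$. Since $\ell_k\le2d$,

$$\ell_k\,|I_{\nu_1\dots\nu_{2p}}|\le K^C\prod_j\omega_{\nu_j}.\tag{13}$$

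By Cauchy–Schwarz,

$$\sum_\nu\omega_\nu\le CK,\qquad\sum_\nu\omega_\nu\sqrt{n_\nu}\le\sqrt{CK\hat n_y},\qquad\sum_{\nu\in W}\omega_\nu\sqrt{n_\nu}\le\sqrt{CK\mu}.\tag{14}$$

Hence, summing over the $k$ that cross $y$,
$$\sum\ell_ka_k\le\Big(\sum\ell_k|h_k|\Big)^2\le K^C\hat n_y^{\sigma+2}.$$
Cauchy–Schwarz over the $\ell_k$ crossed sites gives (a). If $\kappa\ne0$, every tuple contains a mode of $W$, which gives the first bound in (b).

For the second bound we may assume $\kappa\ge1$, by the symmetry $k\to-k$. Let $W^+=\{\nu\in W:k_\nu>0\}$ and $G=\prod_{\nu\in W^+}n_\nu^{k_\nu}$. Then

$$\partial_ka_k=a_k\sum_{\nu\in W^+}\frac{k_\nu^2}{n_\nu}+G\,\partial_k(a_k/G).$$

By Cauchy–Schwarz, the first term is at least $a_k\kappa^2/\mu\ge a_k\kappa/\mu$.

Expand the second term over pairs of tuples. Each monomial has lost two of its $4p$ square roots, but it is still divisible by $G$. It therefore keeps two square roots from $W$, together with $4p-4=2\sigma$ others. By (13) and (14), these terms total at most $K^C\hat n_y^\sigma\mu$ in absolute value. ∎

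The second bound in (b) says that the drift of $\ln\mu$ is bounded below, however small $\mu$ is compared with the neighboring norms. The underlying reason is that $\ln|z|$ is harmonic in the plane.

### 5.3 Two slowly changing functionals

Define the norm beyond $y$ and its excess over the background:

$$M_y=\sum_{r_\nu>y}n_\nu,\qquad\bar M_y=\sum_{r_\nu>y}\bar n_\nu,\qquad u_y=\frac{M_y-\bar M_y}{\eta}.$$

Since $M_y$ decreases in $y$, (3) gives

$$u_{y'}\ge u_y-C\,\frac{y-y'+\Lambda^2}{y'}\qquad(1\le y'\le y).\tag{15}$$

Use windows of size $b_2$, and average over each of them:
$$v_i=\frac1{b_2}\sum_{i-b_2<j\le i}u_{y_j}.$$

We make two choices of $K$. For $K=\Lambda^C$ all sites are good, and we write $v^*_y$ for the average ending at $y$. The symbol $v_i$ is otherwise reserved for $K=\Lambda^{c_1}$.

Choose smooth nondecreasing functions $g$ and $w$ as follows. The function $g$ equals $z$ on $[-1,1]$, is constant on each side of $[-2,2]$, and satisfies $|g|\le2$ and $g(z)\ge z$ for $z\le1$. The function $w$ equals $0$ for $z\le1/4$ and $1$ for $z\ge1/2$. With $w_i=w(v_i/\vartheta)$, put

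$$\Psi=\sum_{y=R}^N\vartheta\,g(v_y^*/\vartheta),\qquad\Phi=\sum_{y_i\ge R}w_i\ln\frac3{\mu_i}.$$

The functional $\Psi$ records small shifts of the background. The functional $\Phi\ge0$ counts the dilute windows that excess norm has passed.

**Lemma 6.** *If $C_1$ is large and $c_1$ is small, then for $t\le T$,*

$$\mathbb E\Psi(t)\le\tfrac14\Sigma(t)+R,\qquad\mathbb E\Phi(t)\le\Lambda^{2/3}\big(\Sigma(t)+R\big).$$

*Proof.* *Initial values.* For $y\ge R/2$, the variable $u_y(0)$ is, up to a negligible term, a centered sum of independent exponentials. Their means are at most $2/R$, and the total variance is at most $C/R$. By Bernstein's inequality, all these $|u_y|$ are at most $\vartheta/10$, except with negligible probability. On that event $\Phi=0$ and $\Psi=\sum v^*_y$. So both initial means are negligible.

*A counting bound.* This step applies to both choices of $K$. Fix an index $j$, and let $\tilde\mu_j$ be $\hat n_{y_j}$ plus the norm $\mu$ of the window of size $b_1$ ending at $y_j$. Let $\mathcal I_j$ be the set of $i\in[j,j+b_2)$ with $y_i\ge R$ and $|v_i|\le2\vartheta$.

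By (3) and (R2), $\bar M$ varies by at most $\eta\vartheta$ over the sites involved. So for $i\in\mathcal I_j$, the window average of $M$ stays in an interval of length $5\eta\vartheta$. That average decreases by $(\mu_i-N^{-\delta})/b_2$ at step $i$. Therefore
$$\sum_{i\in\mathcal I_j}\mu_i\le6b_2\eta\vartheta .$$

All but $2b_1$ of these windows contain the range $(y_{j-b_1},y_{j+b_1}]$, and for these $\mu_i\ge\tilde\mu_j/2$. Their number is consequently at most

$$b_2\min\big(1,\,12\eta\vartheta/\tilde\mu_j\big).\tag{16}$$

*The functional $\Psi$.* We have $\partial_k\Psi=\sum_jc_j\,\partial_kM_{y_j}$, where
$$|c_j|\le\frac{C|\mathcal I_j|}{b_2\eta}\le\frac{C\vartheta}{\tilde\mu_j}.$$
Here we used (16), $b_1/b_2\le N^{-\delta}$ and $\tilde\mu_j\le5$. Lemma 5(a) gives $\sum_ka_k(\partial_k\Psi)^2\le\Lambda^C\vartheta^2\mathcal H_2^{b_1}$. By (5) and Lemma 4, for large $C_1$,

$$\int f^2\mathcal L\Psi\le\tfrac14\Big(\mathcal E(f)+b_1^{-1-\sigma}\!\int f^2\Big).$$

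Lemma 2 and $Tb_1^{-1-\sigma}\le b_1$ give the first claim.

*The functional $\Phi$.* By (R1), the harmonics with $\ell_k>2\Lambda^2$ have negligible coefficients. The derivatives of $\Phi$ are polynomially bounded in $N$, so these harmonics contribute negligibly to $\mathcal L\Phi$.

Every other $k$ crosses at most one end of each window. For an end $e=(i,y)$, let $\kappa_e=\partial_k\mu_i$ if $k$ crosses $y$, and $\kappa_e=0$ otherwise. Then

$$\partial_k\Phi=\sum_jc_j'\,\partial_kM_{y_j}-\sum_e\kappa_e\frac{w_i}{\mu_i}.$$

The coefficients $c'_j$ come from differentiating the $w_i$. By (16),

$$|c_j'|\le\frac C{\eta\vartheta}\Big[\ln\frac6{\tilde\mu_j}\,\min\Big(1,\frac{\eta\vartheta}{\tilde\mu_j}\Big)+\frac{b_1\Lambda}{b_2}\Big]\le\frac{C\ln\Lambda}{\tilde\mu_j}.$$

Let $\chi_e=\chi(\mu_i/\hat n_y)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split

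$$\partial_k\Phi=X_k-\sum_e\kappa_e\frac{\chi_ew_i}{\mu_i}.$$

Since $(1-\chi_e)/\mu_i\le2/(\mu_i+\hat n_y)$, Lemma 5(a) gives

$$\sum_ka_kX_k^2\le K^C(\ln\Lambda)^2\big(\mathcal H_2^{b_1}+\mathcal H_2^{b_2}\big).\tag{17}$$

The remaining part comes from sharp edges, and we compute it directly. An end $e$ contributes to $\mathcal L\Phi$ the amount

$$-\frac{\chi_ew_i}{\mu_i}\sum_k\Big(\kappa_e\partial_ka_k-\frac{\kappa_e^2a_k}{\mu_i}\Big)-\frac1{\mu_i}\sum_k\kappa_ea_k\,\partial_k(\chi_ew_i).$$

This vanishes unless $\mu_i\le2\hat n_y$. There $|\partial_k(\chi_ew_i)|\le C/\hat n_y$, because $|\partial_k\hat n_y|\le2p$ and $|\partial_kw_i|\le C\Lambda^2/(b_2\eta\vartheta)\le1$. By Lemma 5(b), the contribution is at most $K^C\hat n_y^\sigma\,\mathbf 1(\mu_i\le2\hat n_y)$. The sum over all ends is thus at most $K^C\mathcal H_3^{b_2}$.

Now apply (5) to $X_k$ with $\lambda=\sqrt\Lambda$, and use (17) and Lemma 4. With $K=\Lambda^{c_1}$ and $c_1$ small,

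$$\int f^2\mathcal L\Phi\le\Lambda^{2/3}\Big(\mathcal E(f)+b_1^{-1-\sigma}\!\int f^2\Big).$$

Lemma 2 gives the second claim. ∎

### 5.4 The available entropy

**Lemma 7.** *For any measurable choice of $j=j(n(t))\in\{0,\dots,N+1\}$,*

$$\Sigma(t)\le\mathbb E\Big[C(j+\Lambda^2)\ln\Lambda+\sum_{y\ge j}u_y\Big].$$

*Proof.* Let $\rho_j$ be the product of exponential densities with rates $1+j+(r_\nu-j)_+/\eta$. Gibbs' inequality, applied to the uniform mixture of the $\rho_j$, bounds the entropy of $p_t$ by $\ln(N+2)-\mathbb E\ln\rho_{j(n)}(n)$. The initial entropy is $\sum_\nu(1+\ln\bar n_\nu)+o(1)$.

With $z_\nu=(1+j)/(1+r_\nu)$,

$$-\ln\rho_j-\sum_\nu(1+\ln\bar n_\nu)=(1+j)S+\sum_{y\ge j}u_y+\sum_\nu d_\nu .$$

Here $d_\nu=-1-\ln(\eta z_\nu)$ if $r_\nu<j$, and $d_\nu=-z_\nu-\ln(1-z_\nu+\eta z_\nu)$ otherwise. Always $d_\nu\le\ln(1/\eta)$, and $d_\nu\le z_\nu^2$ if $z_\nu\le1/2$. Summing with (3) finishes the proof. ∎

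### 5.5 Proof of Theorem 1

Fix $t\le T$, and let $Z$ be the number of $y\in[R,N]$ with $v_y^*>\vartheta$.

*The entropy is controlled by $Z$.* Take a large constant $C_0$. Let $j-1$ be the last $y\ge R$ with $v^*_y>C_0$, and set $j=R$ if there is none. By (15), $v^*>\vartheta$ on $[\max(R,y/2),y]$ for such a $y$. Hence

$$j\le2Z+2R+1.\tag{18}$$

Replacing $u_y$ by $v_y^*$ in Lemma 7 changes the sum by at most $Cb_2/\eta\le R$. Moreover,
$$\sum_{y\ge j}v^*_y\le\Psi+2j+C_0Z .$$
With Lemma 6 we obtain

$$\Sigma(t)\le\tfrac14\Sigma(t)+C\ln\Lambda\,(R+\mathbb EZ).\tag{19}$$

*$Z$ is controlled by the entropy.* Suppose $y\ge2R$ and $v^*_y>\vartheta$. By (15), $u\ge\vartheta/2$ on $[(1-c\vartheta)y,\,y-b_2]$. By (R2), at least half the sites of $[(1-c\vartheta)y,y]$ are then good sites $y_i$ with $w_i=1$. Select disjoint intervals of this kind, starting from the right. This gives
$$Z\le R+C\,\#\{i:w_i=1\}.$$

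Each mode belongs to at most $b_2$ windows, so at most $2R$ windows have $\mu_i>2N^{-\delta}$. Every other window with $w_i=1$ contributes at least $\delta\Lambda$ to $\Phi$. Lemma 6 now gives

$$\mathbb EZ\le CR+C\Lambda^{-1/3}\Sigma(t).\tag{20}$$

Since $\Sigma(t)$ is finite and $\Lambda^{-1/3}\ln\Lambda\to0$, (19) and (20) imply

$$\Sigma(t)\le CR\ln\Lambda,\qquad\mathbb EZ\le CR .\tag{21}$$

*Upper bounds.* By (18) and (21), $j\le RN^\delta$ with probability tending to one, uniformly in $t\le T$. By the choice of $j$, the norm beyond $j$ is at most $\bar M_0+C_0\eta\le C/\Lambda$. Hence $R_\alpha\le j$, which proves (a).

The upper bounds in (b) follow from $m_2^\alpha\le2R_\alpha^2$ and from $P\le C(R_\alpha+\Lambda^2)/\alpha^2$, which is a consequence of (3).

*Lower bounds.* For $K=\Lambda^C$, every $r_\nu$ is an end of some window of size $b_1$. Hence $\sum_\nu n_\nu^{\sigma+2}\le25\,\mathcal H_2^{b_1}$. Lemmas 2 and 4, together with (21), give

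$$\frac1T\int_0^T\mathbb E\sum_\nu n_\nu^{\sigma+2}\,dt\le\frac{\Lambda^CR}{T}\le N^{-(1+\sigma)\gamma+3\delta}.$$

Jensen's inequality gives $\sum n_\nu^2\le2\big(\sum n_\nu^{\sigma+2}\big)^{1/(1+\sigma)}$. So at a uniformly chosen time, $\sum n_\nu^2\le N^{-\gamma+4\delta}$ with probability tending to one. This bounds $P$ from below.

By Cauchy–Schwarz and (3), the norm within radius $N^{\gamma-5\delta}$ then tends to zero. This bounds $R_\alpha$ and $m_2^\alpha$ from below. ∎

## 6 Generalizations

### 6.1 Higher dimensions

Let $m_2=S^{-1}\sum_{\nu,l}|l|^2A_{\nu,l}^2n_\nu$ be the full second moment, averaged over the phases.

**Theorem 2.** *Let $D\ge1$, let $\sigma\ge2$ be even, and assume (2). Fix $\epsilon>0$ and let $T\ge N^{2+\sigma D+\epsilon}$. For potentials satisfying (R1), and for every initial density with $p_0\le\exp(\Omega N^{\epsilon/2})$, as $N\to\infty$,*

$$\frac1T\int_0^T\mathbb E\,\frac\Omega P\,dt\to2,\qquad\frac1T\int_0^T\mathbb E\,\frac{m_2}{N^2}\,dt\to\frac D3 .$$

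These are the equipartition values. The hypothesis covers any normalized packet plus independent exponential perturbations of mean $N^{-100D}$.

*Proof.* Put $z_\nu=\Omega n_\nu/S$, $\zeta=z_\nu+z_\mu$ and $X=\Omega/P$. For small $\lambda>0$ and numbers $\chi_\nu\in[0,1]$, let $g$ be one of

$$\pm(z_\nu^2+z_\mu^2-4z_\nu z_\mu)\,\mathbf 1(\zeta\ge\lambda),\qquad\pm(\chi_\nu-\chi_\mu)(z_\nu-z_\mu)\,\mathbf 1(\zeta\ge\lambda).$$

Then $E_{\nu\mu}g=0$ and $g^2\le C_\lambda\Omega^\sigma s^\sigma\zeta^2$. Lemma 3 gives
$$\int gf^2\le\lambda\int\zeta^2f^2+C_\lambda\Omega^\sigma\mathcal C_\pi(f).$$

Use paths that adjust one coordinate at a time. Each has length at most $CN$, and each site lies on at most $\Omega N\Lambda^C$ of them. Let $\bar g=\Omega^{-2}\sum_{\nu\ne\mu}g$. By (7),

$$\int(\bar g-4\lambda X)f^2\le C_\lambda\Lambda^CN^2\Omega^{\sigma-1}\mathcal E(f).$$

Since $\mathcal X$ has volume at most $2$, we have $\Sigma(T)\le\Omega N^{\epsilon/2}+1$. By Lemma 2, the time average of $\mathbb E(\bar g-4\lambda X)$ is at most $o(1)$.

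Up to errors $O(\lambda)$, the two kinds of $\bar g$ are

$$\pm\big[2X(1+\Omega^{-1})-4\big],\qquad\pm2\sum_\nu\chi_\nu\big(n_\nu/S-\Omega^{-1}\big).$$

Let $N\to\infty$ and then $\lambda\to0$. The first kind gives the first limit. For the second limit, take $\chi_\nu=\sum_l|l|^2A_{\nu,l}^2/(DN^2)$ and use the completeness of the modes. ∎

### 6.2 The weak chaos exponent

In [1], weak chaos is modeled by multiplying the random force by a resonance probability proportional to the nonlinear frequency shift. Taking this factor to be $|\psi_l|^\sigma$ replaces $\sigma$ by $2\sigma$ in the force. For every integer $\sigma\ge1$, Theorem 1 then gives $m_2^\alpha=t^{1/(1+\sigma)+o(1)}$, which is $t^{1/3}$ for the cubic chain. This proves the weak chaos exponent for that noise. It does not justify the extra factor.

## 7 Discussion

In one dimension, complete dephasing produces the predicted subdiffusion law with the true Anderson modes, at any disorder. Two mechanisms are responsible. Pair exchange carries a dense mode through any environment, which forces dilution. A dense piece can travel only by emptying the sites behind it, and the available entropy does not pay for that. Neither mechanism requires the density to satisfy a closed equation.

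The results have several limits.

- The dynamics is the limit of rapid dephasing. A fixed interval between resamplings is not covered.
- The background in (6) has vanishing norm, but the proof needs it. An empty exterior would supply too much entropy for (19) and (20) to close. The background also dominates the full second moment, which is why Theorem 1 uses $m_2^\alpha$.
- The lower bounds hold at typical times, not at every time. The chain is finite, with times polynomial in its length.
- For $D\ge2$ we prove only that equipartition is at least as fast as predicted.

Removing the background, and excluding traveling packets in higher dimensions, are the natural next problems.
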